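\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{known}{Theorem}

\newcommand{\A}{\mathcal{A}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title[An elementary proof of non-formality for Milnor fibers]
{An elementary proof that two reduced $3$-multinets force a non-formal Milnor fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending an example of Zuber, Suciu proved that the Milnor fiber of a
hyperplane arrangement is not $1$-formal if the arrangement supports two
distinct reduced $3$-multinets, one of which has a base point of multiplicity
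one. We give a short proof that uses neither Hodge theory nor cohomology jump
loci. We write down a triple Massey product and show by Stokes' theorem that
it does not vanish. The hypothesis on the base point is not needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be a central arrangement of $n$ hyperplanes in $\C^\ell$. Choose a
linear form $L_H$ with kernel $H$ for each $H\in\A$, and put $Q=\prod_H L_H$.
The \emph{Milnor fiber} of $\A$ is $F=\{Q=1\}$. In this paper a \emph{flat} is
an intersection of two distinct hyperplanes of $\A$, and all differential
forms and cohomology groups have complex coefficients.

A \emph{reduced $3$-multinet} \cite{FY} is a partition
$\A=\A_1\sqcup\A_2\sqcup\A_3$, together with a set $\XX$ of flats called
\emph{base points}, such that:
\begin{enumerate}
\item[(i)] the three classes $\A_i$ have the same size;
\item[(ii)] two hyperplanes from different classes meet in a base point;
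\item[(iii)] for each $X\in\XX$, the number $n_X$ of hyperplanes of $\A_i$
containing $X$ is independent of $i$;
\item[(iv)] any two hyperplanes of a class are joined by a chain in that class
whose consecutive members meet in flats not belonging to $\XX$.
\end{enumerate}
The number $n_X\ge1$ is the \emph{multiplicity} of $X$. By (ii) and (iii) the
partition determines $\XX$, so two reduced multinets are distinct when their
unordered partitions differ.

\subsection*{Previous results}
Papadima and Suciu \cite{PS09} asked whether $F$ is always $1$-formal. Zuber
\cite{Zu} showed that it is not for the Ceva arrangement $\A(3,3,3)$. The best
general result is the following.

\begin{known}[Suciu {\cite[Theorem~1.2]{Su26}}]
If $\A$ supports two distinct reduced $3$-multinets, at least one of which has
a base point of multiplicity one, then $F$ is not $1$-formal.
\end{known}

To my knowledge the only proof so far is the one in \cite{Su26}, which builds
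on Zuber's. It uses Arapura's theorem \cite{Ar}, the Tangent Cone Theorem and
the finiteness of intersections of components of characteristic varieties
\cite{DPS}, and the depth theorem of Artal Bartolo, Cogolludo and Matei
\cite{ACM}. It also uses the mixed Hodge structure on the cohomology of $F$
\cite{DP} and Zuber's connectedness result for lifted pencils
\cite[Proposition~2]{Zu}. The last of these is where the base point of
multiplicity one enters.

\subsection*{What is new}
We prove a stronger statement without any of these results.

\begin{theorem}\label{thm:main}
If $\A$ supports two distinct reduced $3$-multinets, then there are classes
$a,b\in H^1(F)$ with $a\cup b=0$ such that the Massey product
$\langle a,b,a\rangle$ does not contain $0$. In particular, $F$ is not
$1$-formal.
\end{theorem}

The proof has three steps. The two multinets give a dominant map from $F$ to
$E\times E$, where $E$ is an elliptic curve (\S\ref{sec:pencils}). The pullback
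of $dx\wedge d\bar y$ is exact, because it extends to an invariant form on a
branched cover of a $2$-connected space (\S\ref{sec:cup}). If the resulting
Massey product vanished, some periodic function would have a non-zero constant
derivative (\S\ref{sec:massey}).

The main contribution is the proof itself. It also gives the topological
explanation of Zuber's example requested in \cite[Problem~5.24]{Su14} and, with
complex coefficients, the detection by Massey products asked about at the end
of \cite{Su26}. In \S\ref{sec:more} we recover Suciu's family $\A(3k,3k,3)$
and answer \cite[Question~7.8]{Su26}.

Some of the ideas have antecedents. Lifting a pencil to $F$, and multiplying
classes with conjugate eigenvalues, both come from Zuber
\cite[Proposition~2 and Lemma~5]{Zu}, who proves that such products vanish by
comparing weights. Maps from cyclic covers to the curve $E$ are studied in
\cite{Li}. Lemma~\ref{lem:periods} is inspired by the relation between Massey
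products of a mapping torus and Jordan blocks of its monodromy
\cite{FGM,BFM}; see also \cite{PS10,Su26b}. No result of these papers is used.

\subsection*{Standard facts}
Besides Stokes' theorem and elementary topology, we use three textbook facts.

\smallskip\noindent
\textbf{(T)} \emph{Transfer.} If a finite group $G$ acts smoothly on a manifold
$Y$, not necessarily freely, then $H^*(Y/G)\cong H^*(Y)^G$
\cite[Chapter~III, Theorems~2.4 and~7.2]{Br}.

\smallskip\noindent
\textbf{(C)} \emph{Generic coverings.} A dominant morphism between irreducible
complex varieties of the same dimension is a finite unramified covering over
some non-empty Zariski-open subset of the target
\cite[Exercise~II.3.7 and Corollary~III.10.7]{Ha}.

\smallskip\noindent
\textbf{(M)} \emph{Massey products.} Let $\alpha,\beta$ be closed $1$-forms on
$F$, with classes $a,b$, such that $\alpha\wedge\beta$ is exact. Then
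$0\in\langle a,b,a\rangle$ if and only if there are smooth $1$-forms
$\xi,\zeta$ with
\begin{equation}\label{eq:M}
d\xi=\alpha\wedge\beta,\qquad d\zeta=\alpha\wedge\xi .
\end{equation}
If $F$ is $1$-formal, then $0\in\langle a,b,a\rangle$.

\smallskip
We recall why (M) holds. In a commutative differential graded algebra,
$\langle a,b,a\rangle$ consists of the classes of $\xi_1\alpha+\alpha\xi_2$,
where $d\xi_1=\alpha\beta$ and $d\xi_2=\beta\alpha$. This element equals
$-2\alpha\xi$ for $\xi=(\xi_1-\xi_2)/2$, which gives the first assertion.
The Massey product is a coset of $aH^1$ in $H^2$ and depends only on $a$ and
$b$. So a morphism that is bijective on $H^1$ and injective on $H^2$ changes
neither whether it is defined nor whether it contains $0$. If $F$ is
$1$-formal, then by the definition and Sullivan's de Rham theorem \cite{Sul}, a
zig-zag of such morphisms joins the de Rham algebra of $F$ to an algebra with
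zero differential. There one can take $\xi_1=\xi_2=0$.

\section{A dominant map to a product of elliptic curves}\label{sec:pencils}

The first half of the next lemma is the reduced case of the pencil
construction of Falk and Yuzvinsky \cite{FY}. We include a direct proof.

\begin{lemma}\label{lem:pencils}
If $\A$ supports two distinct reduced $3$-multinets, then there are homogeneous
polynomials $A,B,A',B'$ of degree $n/3$ such that
\[
Q=AB(A+B)=A'B'(A'+B'),
\]
and the rational functions $A/B$ and $A'/B'$ are algebraically independent.
\end{lemma}

\begin{proof}
\emph{Factorization.} Given one multinet, put $C_i=\prod_{H\in\A_i}L_H$. Let
$H\in\A_3$. By (ii) and (iii), the restrictions of $C_1$ and $C_2$ to $H$ have
the same divisor, namely $\sum n_X X$, summed over the base points
$X\subset H$. Hence $C_1=c_HC_2$ on $H$ for some $c_H\in\C^*$. If $H,K\in\A_3$
meet in a flat outside $\XX$, then $C_2$ does not vanish identically on
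$H\cap K$, by (ii), and so $c_H=c_K$. By (iv), all the $c_H$ have a common
value $c$. The non-zero polynomial $C_1-cC_2$ is therefore divisible by $C_3$,
and by (i) it is a constant multiple of $C_3$. Take $A=\kappa C_1$ and
$B=-\kappa cC_2$ for a suitable $\kappa\in\C^*$.

\emph{Independence.} Call the multinets $\cN$ and $\cN'$, and use primes for
the data of $\cN'$. The partitions differ and both have three parts, so some
class of $\cN'$ is not contained in a class of $\cN$. Number the classes so
that this is $\A'_1$. By (iv), $\A_1'$ contains two hyperplanes that lie in
different classes of $\cN$ and meet in a flat $X\notin\XX'$. By (ii), we have
$X\in\XX$, and every hyperplane of $\A$ containing $X$ belongs to $\A'_1$.

Choose $p\in X$ lying only on those hyperplanes of $\A$ that contain $X$. Then
$A'(p)=0\ne B'(p)$, whereas $A$ and $B$ each have exactly $n_X$ linear factors
vanishing at $p$. So for every $v$ with $Q(v)\neq0$, as $\varepsilon\to0$,
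\begin{equation}\label{eq:limits}
\frac{A'}{B'}(p+\varepsilon v)\longrightarrow 0,\qquad
\frac{A}{B}(p+\varepsilon v)\longrightarrow
\psi(v)=c_0\,\frac{\prod_{H\in\A_1,\,H\supset X}L_H(v)}
{\prod_{H\in\A_2,\,H\supset X}L_H(v)},
\end{equation}
where $c_0\neq0$. The function $\psi$ is not constant, since the $L_H$ are
pairwise non-proportional. Suppose that $R(A/B,A'/B')=0$ for a non-zero
polynomial $R(T,T')$. After dividing by a power of $T'$, we may assume that
$R(T,0)$ is not the zero polynomial. But \eqref{eq:limits} gives
$R(\psi(v),0)=0$, and $\psi$ takes infinitely many values. This is a
contradiction.
\end{proof}

Let $E\subset\CP^2$ be the smooth cubic $uv(u+v)=w^3$, and define
\[
\Phi\colon F\longrightarrow E\times E,\qquad
\Phi(z)=\bigl([A(z):B(z):1],\ [A'(z):B'(z):1]\bigr).
\]
The functions $A/B$ and $A'/B'$ are homogeneous of degree $0$, and every point
with $Q\ne0$ has a scalar multiple in $F$. So they remain algebraically
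independent on $F$. They are the pullbacks under $\Phi$ of the function $u/v$
on the two factors. Hence \emph{$\Phi$ is dominant}.

Identify $E$ with $\C/\Lambda$ for a lattice $\Lambda$, and let $x,y$ be the
resulting coordinates on the two factors of $E\times E$. The classes $a,b$ of
Theorem~\ref{thm:main} are those of the closed forms
\[
\alpha=\Phi^*dx,\qquad \beta=\Phi^*d\bar y .
\]

\section{The cup product vanishes}\label{sec:cup}

\begin{lemma}\label{lem:cup}
The form $\alpha\wedge\beta$ is exact on $F$.
\end{lemma}

\begin{proof}
Let $V\subset\C^\ell$ be the complement of the union of the flats. The flats
have real codimension $4$, so $V$ is $2$-connected by general position. In
particular $H^2(V)=0$. Put
\[
Y=\{(z,t)\in V\times\C : t^3=Q(z)\}.
\]
This is a manifold, because $dQ\ne0$ at the zeros of $Q$ in $V$. It contains
$F$ as the locus $t=1$. The group $\mu_3$ of cube roots of unity acts on $Y$ by
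multiplying $t$, with quotient $V$. By (T), every $\mu_3$-invariant closed
$2$-form on $Y$ is exact.

A point of $V$ lies on at most one hyperplane, so neither of the pairs $(A,B)$
and $(A',B')$ has a common zero in $V$. Thus $\Phi$ extends to
\[
\widetilde\Phi\colon Y\longrightarrow E\times E,\qquad
\widetilde\Phi(z,t)=\bigl([A(z):B(z):t],\ [A'(z):B'(z):t]\bigr).
\]
This map is equivariant when $\mu_3$ acts on both factors by multiplying $w$.
The holomorphic $1$-forms on $E$ form a one-dimensional space, so a generator
of $\mu_3$ multiplies $dx$ and $dy$ by the same root of unity $\theta$. It
multiplies $dx\wedge d\bar y$ by $\theta\bar\theta=1$. Hence the closed form
$\widetilde\Phi^*(dx\wedge d\bar y)$ is invariant, and so exact. Its
restriction to $F$ is $\alpha\wedge\beta$.
\end{proof}

\section{The Massey product does not vanish}\label{sec:massey}

\begin{lemma}\label{lem:periods}
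Let $\Omega$ be a non-empty Zariski-open subset of $E\times E$. There are no
smooth $1$-forms $\xi,\zeta$ on $\Omega$ such that
\begin{equation}\label{eq:Omega}
d\xi=dx\wedge d\bar y,\qquad d\zeta=dx\wedge\xi .
\end{equation}
\end{lemma}

\begin{proof}
The complement of $\Omega$ is a finite union of curves and points. Its
projection to the first factor is therefore a finite covering, possibly empty,
over the complement of a finite set $\Sigma\subset E$. Fix
$0\ne\lambda\in\Lambda$, and choose $x_0$ so that the closed geodesic
$s\mapsto x_0+s\lambda$, $s\in\R$, misses $\Sigma$. The fiber of $\Omega$ over
$x_0+s\lambda$ is a punctured torus
\[
E_s=E\setminus\{p_1(s),\dots,p_k(s)\},
\]
where the punctures are distinct and move continuously with $s$. After
replacing $\lambda$ by $k!\,\lambda$, we have $p_j(s+1)=p_j(s)$ for all $j$.

Suppose that \eqref{eq:Omega} holds. The restrictions $\xi_s,\zeta_s$ of
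$\xi,\zeta$ to $E_s$ are closed, and they are $1$-periodic in $s$. A loop
$\gamma$ in $E_{s_0}$ also lies in $E_s$ for $s$ near $s_0$. On the cylinder
$[s_0,s]\times\gamma$ we have $dx=\lambda\,ds$, so Stokes' theorem gives
\begin{equation}\label{eq:derivatives}
\frac{d}{ds}\int_\gamma\xi_s=\lambda\int_\gamma d\bar y,\qquad
\frac{d}{ds}\int_\gamma\zeta_s=\lambda\int_\gamma\xi_s .
\end{equation}

First let $r(s)$ and $q(s)$ be the integrals of $\xi_s$ and $\zeta_s$ over a
small circle around $p_j(s)$. Locally in $s$ this circle can be kept fixed, and
the integral of $d\bar y$ over it is zero. So \eqref{eq:derivatives} gives
$r'=0$ and $q'=\lambda r$. Since $q$ is periodic, $r=0$.

Thus $\xi_s$ has zero integral around every puncture. Its integral over a loop
in $E_s$ therefore depends only on the class of the loop in
$H_1(E;\Z)=\Lambda$. Let $I(s)$ be the integral of $\xi_s$ over any loop in
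$E_s$ of class $\lambda$. Then $I$ is periodic. But \eqref{eq:derivatives}
gives $I'(s)=\lambda\bar\lambda\ne0$ for all $s$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:cup}, $a\cup b=0$. By (M), it remains to show that
\eqref{eq:M} has no solution on $F$. Suppose that $\xi,\zeta$ is one.

Since $\Phi$ is dominant, some irreducible algebraic surface $S\subset F$
dominates $E\times E$. (Take a point of $F$ at which $\Phi$ is a submersion,
cut $F$ with a general affine $3$-space through that point, and take the
component through that point.) By (C), the map $\Phi|_S$ is a finite unramified
covering, of some degree $N$, over a non-empty Zariski-open set
$\Omega\subset E\times E$. Let $\sigma_1,\dots,\sigma_N$ be its local sections.
The averages
\[
\frac1N\sum_{i=1}^N\sigma_i^*\xi
\qquad\text{and}\qquad
\frac1N\sum_{i=1}^N\sigma_i^*\zeta
\]
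are globally defined $1$-forms on $\Omega$. Since $\sigma_i^*\alpha=dx$ and
$\sigma_i^*\beta=d\bar y$ for every $i$, they satisfy \eqref{eq:Omega}. This
contradicts Lemma~\ref{lem:periods}.
\end{proof}

\section{Two consequences of the proof}\label{sec:more}

The multinets were used only to obtain the conclusion of
Lemma~\ref{lem:pencils}. For the monomial arrangements that conclusion can be
checked directly.

\begin{corollary}[{\cite{Zu} for $k=1$; \cite[Theorem~1.4]{Su26}}]
For every $k\ge1$, the Milnor fiber of the arrangement $\A(3k,3k,3)$, defined
by $Q=(z_1^{3k}-z_2^{3k})(z_2^{3k}-z_3^{3k})(z_1^{3k}-z_3^{3k})$, is not
$1$-formal.
\end{corollary}

\begin{proof}
Put $Z_i=z_i^k$ and $\omega=e^{2\pi i/3}$. For $j=0,1,2$ let
\begin{align*}
P_j&=(Z_1-\omega^jZ_2)(Z_2-\omega^jZ_3)(Z_3-\omega^jZ_1)\\
&=\omega^{2j}(Z_1Z_2^2+Z_2Z_3^2+Z_3Z_1^2)
-\omega^{j}(Z_1^2Z_2+Z_2^2Z_3+Z_3^2Z_1).
\end{align*}
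Then $P_0+P_1+P_2=0$ and $P_0P_1P_2=-Q$. So the pairs $(A,B)=(P_0,P_1)$ and
$(A',B')=(Z_1^3-Z_2^3,\,Z_2^3-Z_3^3)$ give two factorizations of $Q$ as in
Lemma~\ref{lem:pencils}. At $z=(\varepsilon v_1,\varepsilon v_2,1)$, as
$\varepsilon\to0$, the ratio $A'/B'$ tends to $0$, while $A/B$ tends to the
non-constant function $\omega^{-1}(v_1^k-v_2^k)/(v_1^k-\omega v_2^k)$. The
argument following \eqref{eq:limits} shows that the two ratios are
algebraically independent.
\end{proof}

A general multinet also has multiplicities $m_H\ge1$, and the hyperplanes in
(i) and (iii) are counted with these multiplicities. The next result answers
\cite[Question~7.8]{Su26} affirmatively. We read ``distinct'' in that question
as ``having different partitions'', since multiplying all the $m_H$ by $4$
should not count as producing a new multinet.

\begin{theorem}
Suppose that $\A$ supports two $3$-multinets with different partitions, all of
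whose multiplicities satisfy $m_H\equiv1\pmod 3$. Then the conclusions of
Theorem~\ref{thm:main} hold.
\end{theorem}

\begin{proof}
For a $3$-multinet, the three polynomials $C_i=\prod_{H\in\A_i}L_H^{m_H}$ span
a two-dimensional space \cite[Theorem~3.11]{FY}. (This is stated there for
$\ell=3$. It follows for larger $\ell$, because three linearly independent
polynomials remain independent on a general $3$-dimensional subspace.) The
$C_i$ are pairwise non-proportional, so suitable constant multiples $A,B$ of
$C_1,C_2$ satisfy
\[
AB(A+B)=QP^3,\qquad\text{where } P=\prod_{H\in\A}L_H^{(m_H-1)/3}.
\]
Likewise $A'B'(A'+B')=Q(P')^3$ for the second multinet. The proof of
independence in Lemma~\ref{lem:pencils} is unchanged when linear factors are
counted with multiplicity. On the same manifold $Y$ define
\[
\widetilde\Phi(z,t)=\bigl([A(z):B(z):tP(z)],\ [A'(z):B'(z):tP'(z)]\bigr).
\]
As before, this is a well-defined $\mu_3$-equivariant morphism
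$Y\to E\times E$ whose restriction $\Phi$ to $F$ is dominant. These are the
only properties of $\widetilde\Phi$ used in \S\ref{sec:cup} and
\S\ref{sec:massey}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} D.~Arapura, \emph{Geometry of cohomology support loci for local
systems.~I}, J. Algebraic Geom. \textbf{6} (1997), 563--597.

\bibitem{ACM} E.~Artal Bartolo, J.~I.~Cogolludo-Agust\'in, D.~Matei,
\emph{Characteristic varieties of quasi-projective manifolds and orbifolds},
Geom. Topol. \textbf{17} (2013), 273--309.

\bibitem{BFM} G.~Bazzoni, M.~Fern\'andez, V.~Mu\~noz, \emph{Non-formal
co-symplectic manifolds}, Trans. Amer. Math. Soc. \textbf{367} (2015),
4459--4481.

\bibitem{Br} G.~E.~Bredon, \emph{Introduction to compact transformation
groups}, Academic Press, 1972.

\bibitem{DP} A.~Dimca, S.~Papadima, \emph{Finite Galois covers, cohomology jump
loci, formality properties, and multinets}, Ann. Sc. Norm. Super. Pisa Cl. Sci.
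(5) \textbf{10} (2011), 253--268.

\bibitem{DPS} A.~Dimca, S.~Papadima, A.~I.~Suciu, \emph{Topology and geometry
of cohomology jump loci}, Duke Math. J. \textbf{148} (2009), 405--457.

\bibitem{FY} M.~Falk, S.~Yuzvinsky, \emph{Multinets, resonance varieties, and
pencils of plane curves}, Compos. Math. \textbf{143} (2007), 1069--1088.

\bibitem{FGM} M.~Fern\'andez, A.~Gray, J.~W.~Morgan, \emph{Compact symplectic
manifolds with free circle actions, and Massey products}, Michigan Math. J.
\textbf{38} (1991), 271--283.

\bibitem{Ha} R.~Hartshorne, \emph{Algebraic geometry}, Grad. Texts in Math.
\textbf{52}, Springer, 1977.

\bibitem{Li} A.~Libgober, \emph{On combinatorial invariance of the cohomology
of the Milnor fiber of arrangements and the Catalan equation over function
fields}, in: Arrangements of hyperplanes (Sapporo 2009), Adv. Stud. Pure Math.
\textbf{62} (2012), 175--187.

\bibitem{PS09} S.~Papadima, A.~I.~Suciu, \emph{Geometric and algebraic aspects
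of $1$-formality}, Bull. Math. Soc. Sci. Math. Roumanie \textbf{52} (2009),
355--375.

\bibitem{PS10} S.~Papadima, A.~I.~Suciu, \emph{Algebraic monodromy and
obstructions to formality}, Forum Math. \textbf{22} (2010), 973--983.

\bibitem{Su14} A.~I.~Suciu, \emph{Hyperplane arrangements and Milnor
fibrations}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{23} (2014), 417--481;
numbering as in arXiv:1301.4851.

\bibitem{Su26} A.~I.~Suciu, \emph{Hyperplane arrangements with non-formal
Milnor fibers}, arXiv:2603.07301 (2026).

\bibitem{Su26b} A.~I.~Suciu, \emph{Formality of finite abelian covers and
Jordan blocks of the monodromy}, arXiv:2611.25421 (2026).

\bibitem{Sul} D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ.
Math. Inst. Hautes \'Etudes Sci. \textbf{47} (1977), 269--331.

\bibitem{Zu} H.~Zuber, \emph{Non-formality of Milnor fibers of line
arrangements}, Bull. Lond. Math. Soc. \textbf{42} (2010), 905--911; numbering
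as in arXiv:0906.3658.

\end{thebibliography}

\end{document}
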